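# SUPERSTRATA AND SPECIAL PIECES OF A REDUCTIVE GROUP

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over $\mathbf C$ (we then set $p=0$) or over an algebraic closure of $\mathbf F_p$. Let $W$ be its Weyl group and $\mathcal B$ its flag manifold. For $g\in G$ let $\mathcal B_g=\{B\in\mathcal B;g\in B\}$.

Lusztig [L15] extended Springer's map on unipotent elements to a map $e:G\to\mathrm{Irr}(W)$. Its fibres are the *strata* of $G$, and its image $\mathrm{Irr}_*(W)$ depends only on $W$. We write $\mathrm{Irr}_p(W)$ for the image of the set of unipotent elements.

Let $c\subset\mathrm{Irr}(W)$ be a family and let $E_c$ be its special representation. The set $G_c=e^{-1}(c)$ is called a *superstratum*. For $p=0$ there is an analogous subset $\mathfrak g_c$ of $\mathfrak g=\mathrm{Lie}\,G$.

**0.2.** Two conjectures of Lusztig are stated in [L26, 0.5]. The first dates from 2021.

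(A) Each $G_c$ is locally closed.

(B) For $p=0$, the irreducible components of $G_c$ are rational homology manifolds.

They are modelled on the special pieces of the unipotent variety. For $p=0$ these are the sets of unipotent elements in the various $G_c$, see [L97]. They have quotient singularities, by [KP89] in classical types and by [FJLS], [JLSY] in exceptional types. It is also known that strata are locally closed [C20] and that sheets of classical Lie algebras are smooth [IH]. The Lie algebra form of (B) is proved in [L26, §2] for $\mathfrak{sp}_4$.

We shall show that both conjectures are false as stated, and we shall prove theorems which replace them.

**0.3.** In §1 we show that the stratum of $g$ and the kernel of $H^*(\mathcal B)\to H^*(\mathcal B_g)$ determine each other. This leads to a partial order $\preceq$ on $\mathrm{Irr}_*(W)$, defined in terms of $W$ alone, for which $e$ is semicontinuous. For every $p$ it restricts to the closure order on unipotent classes.

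**0.4.** In §2 we show that for $G$ almost simple and any $p$:

(a) *(A) holds if and only if $G$ has type $A_n,B_2,B_3,C_3,D_4,D_5,G_2,F_4$ or $E_6$.*

The reason for the failure is that $\preceq$ is not compatible with families. However, below any $E\in\mathrm{Irr}_*(W)$ there is a greatest special representation $E^\circ$. We call
$$G_{[c]}=\{g\in G;\ e(g)^\circ=E_c\}$$
a *special piece of $G$*. We prove:

(b) *For any $G$ and $p$, the special pieces form a partition of $G$ into locally closed unions of strata, indexed by the families.*

In the types listed in (a) we have $G_{[c]}=G_c$. In $\mathfrak g$ the two definitions agree in all types.

**0.5.** Now let $p=0$. The components of $G_c$ can have several branches at a point, already for $SO_5$ (see 4.5). So one has to pass to the normalization, that is, the disjoint union of the normalized components. Our main result is proved in §3 and §4:

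(a) *If $G$ is of classical type, the normalizations of $G_{[c]}$ and $\mathfrak g_c$ are locally quotients of vector spaces by elementary abelian $2$-groups. In particular they are rational homology manifolds.*

The components of $\mathfrak g_c$ in which semisimple elements are dense are rational homology manifolds even before normalization. This extends the result of [L26, §2] to all classical Lie algebras.

**0.6.** In §5 we treat the exceptional types and obtain:

(a) *For $\mathfrak g$ simple, the normalization of $\mathfrak g_c$ is a rational homology manifold, with exactly eight exceptions $(\mathfrak g,c)$.*

Every exceptional type occurs among the eight. Hence in every exceptional type (B) fails even after normalization, for either definition of the pieces.

## 1. A partial order on the set of strata

**1.1.** In this section cohomology has coefficients in $\bar{\mathbf Q}_l$, $l\ne p$. Let $S=\oplus_iS^i$ be the symmetric algebra over $\bar{\mathbf Q}_l$ of the character group of a maximal torus. There is a natural surjection $S\to H^*(\mathcal B)$.

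For $E\in\mathrm{Irr}(W)$ let $b_E$ be the least $i$ such that $E$ occurs in $S^i$. If $E$ occurs only once in $S^{b_E}$, we call $E$ *good* and denote this copy by $\underline E$. Let $E'$ be a good representation of a reflection subgroup $W'$. Then the $W$-span of $\underline{E'}$ is $\underline E$ for a good representation $E=j_{W'}^W(E')$, see [LS79].

The Springer representation $\rho_C=\rho_u$ of a unipotent class $C\ni u$ is good, with $b_{\rho_u}=\dim\mathcal B_u$. Let $g=su$ be a Jordan decomposition and let $H=Z_G(s)^0$. By definition $e(g)=j_{W_H}^W(\rho^H_u)$.

For $E,E'\in\mathrm{Irr}_*(W)$ we define
$$E'\preceq E\iff\underline E\subset S\,\underline{E'}.$$
This is a partial order which depends only on the Coxeter group $W$.

**Theorem 1.2.** *Let $g\in G$ and let $\mathfrak a$ be a $W$-stable graded ideal of $S$. The image of $\mathfrak a$ in $H^*(\mathcal B_g)$ is nonzero if and only if $\underline{e(g)}\subset\mathfrak a$.*

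For $g$ unipotent and $p=0$ this can be deduced from Kato's theorem [K15] on the generation of the homology of a Springer fibre by its top degree. Like Kato we use the graded endomorphisms of the Springer sheaf. The argument below needs no purity or parity property of $\mathcal B_g$.

**Corollary 1.3.** *(a) For $E\in\mathrm{Irr}_*(W)$ the set $G_{\succeq E}=\{g;e(g)\succeq E\}$ is closed.*

*(b) Two elements $g,g'$ lie in the same stratum if and only if the maps from $H^*(\mathcal B)$ to $H^*(\mathcal B_g)$ and $H^*(\mathcal B_{g'})$ have the same kernel.*

*(c) For unipotent classes $C,C'$ we have $C\subset\bar C'$ if and only if $\rho_{C'}\preceq\rho_C$.*

**1.4.** Let $\pi:\tilde U\to U$ be the Springer resolution of the unipotent variety and let $K=R\pi_*\bar{\mathbf Q}_l$. Then $H^*(U,K)=H^*(\mathcal B)$. We normalize intersection complexes to begin in degree $0$.

By [BM83], [L84] we have $\mathrm{End}(K)=\bar{\mathbf Q}_l[W]$, and the $\rho_C$-isotypic part of $K$ is $\rho_C\otimes IC(\bar C)[-2d]$, where $d=b_{\rho_C}$. So $\underline{\rho_C}$ maps onto $\rho_C\otimes IH^0(\bar C)$. It follows that

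(a) $\underline{\rho_C}$ has nonzero image in $H^*(\mathcal B_u)$ if and only if $u\in\bar C$.

We show:

(b) $\oplus_m\mathrm{Hom}(K,K[m])$ is spanned by the products $fw$ with $f\in H^*(\mathcal B)$, $w\in W$.

This space is the Borel–Moore homology of $\tilde U\times_U\tilde U$, with $\mathrm{End}(K)$ in the top degree. The action of $H^*(\mathcal B)$ is through one of the two projections to $\mathcal B$. Partition $\tilde U\times_U\tilde U$ by the relative position of the two Borel subgroups. Each part is a bundle over $\mathcal B$ whose fibre is an affine space of dimension $\dim\mathcal B$. Its homology is therefore even and is generated over $H^*(\mathcal B)$ by the fundamental class. This proves (b).

**1.5.** We prove Theorem 1.2 for $g=u$ in a unipotent class $C$. One implication is 1.4(a). For the other, let $f\in\mathfrak a\cap S^i$ be nonzero on $\mathcal B_u$.

By [dJ96] there is a surjection from a smooth projective variety onto $\mathcal B_u$. The kernel of the resulting pull-back on $H^{2i}(\mathcal B_u)$ has weights $<2i$ ([D74, 8.2.5]; by [dJ96] the same proof applies for $p>0$). Since $f$ has weight $2i$, there is a connected smooth projective $F$ and a morphism $\phi:F\to\mathcal B_u$ with $\phi^*f\ne0$. Choose $f'\in H^{2\dim F-2i}(F)$ with $\int_F\phi^*f\cdot f'=1$.

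Again by [dJ96], we can find a smooth irreducible $Y$, a proper generically finite surjection $a:Y\to\bar C$, and a morphism $y\mapsto g_y$ from a dense open $Y^0\subset Y$ to $G$, such that $a(y)=g_yug_y^{-1}$. Consider
$$F\times Y^0\to\tilde U,\qquad(z,y)\mapsto(a(y),g_y\phi(z)g_y^{-1}).$$
Let $\tilde Y$ be a smooth alteration of the closure of its graph in $F\times(Y\times_U\tilde U)$. The projection $q:\tilde Y\to Y$ is proper. We form the composition
$$K\to R(aq)_*\bar{\mathbf Q}_l\to R(aq)_*\bar{\mathbf Q}_l[2\dim F-2i]\to Ra_*\bar{\mathbf Q}_l[-2i]\to IC(\bar C)[-2i]\to K[2d-2i].$$
The arrows are, in order: pull-back from $\tilde U$; multiplication by $f'$; the Gysin map of $q$; projection onto a direct summand (by the decomposition theorem); inclusion of a direct summand.

Apply this composition to $f\in H^{2i}(U,K)$. As $G$ is connected, $f$ pulls back to $\phi^*f$ on each $F\times\{y\}$, $y\in Y^0$. So the image of $f$ in $H^0(Y)$ is the degree of $\tilde Y\to F\times Y$, which is nonzero. The map $H^0(Y)\to IH^0(\bar C)$ is a surjection of one-dimensional spaces. Hence $f$ is sent to a nonzero element of the image of $\underline{\rho_C}$ in $H^{2d}(\mathcal B)$.

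By 1.4(b), this element lies in the image of $\mathfrak a$. So $\rho_C$ occurs in $\mathfrak a\cap S^d$, that is, $\underline{\rho_C}\subset\mathfrak a$.

**1.6.** Now let $g=su$ and $H$ be as in 1.1. The variety $\mathcal B_g$ is a disjoint union of copies of $\mathcal B^H_u$. On each copy the map from $S$ is the map $S\to H^*(\mathcal B_u^H)$ for $H$, composed with an element of $W$. Thus $\mathfrak a$ is nonzero on $\mathcal B_g$ if and only if it is nonzero on $\mathcal B^H_u$. By 1.5 this means $\underline{\rho_u^H}\subset\mathfrak a$, or equivalently $\underline{e(g)}\subset\mathfrak a$. Theorem 1.2 is proved.

Take $\mathfrak a=S\underline E$. We see that $G_{\succeq E}$ is the set of $g$ such that $\underline E$ is nonzero on $\mathcal B_g$. This is the union of the supports of finitely many sections of the constructible sheaf with stalks $H^{2b_E}(\mathcal B_g)$, so it is closed. This gives 1.3(a). Using 1.4(a) we also get 1.3(c).

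Finally, the kernel of $S\to H^*(\mathcal B_g)$ is the largest $W$-stable graded ideal not containing $\underline{e(g)}$. Conversely, $S\underline{e(g)}$ is the smallest such ideal not contained in the kernel. This gives 1.3(b).

**1.7.** For $p=0$ the same results hold for $\mathfrak g$, with the same proofs. We recall some facts from [LS79], [BK79], [B81]. Each sheet $\mathfrak S$ of $\mathfrak g$ is attached to a Levi subalgebra with a rigid nilpotent orbit. It contains a unique nilpotent orbit, namely the induced one, and this lies in the closure of $\mathbf C^*Gy$ for every $y\in\mathfrak S$. The map $e$ is constant on $\mathfrak S$, with value $e(\mathfrak S)\in\mathrm{Irr}_0(W)$.

## 2. Local closedness

**Theorem 2.1.** *For any $E\in\mathrm{Irr}_*(W)$ the set of special $E'$ with $E'\preceq E$ has a greatest element $E^\circ$. Every $G_{[c]}$ is locally closed.*

**Theorem 2.2.** *Assume that $G$ is almost simple. In types $A_n,B_2,B_3,C_3,D_4,D_5,G_2,F_4,E_6$ we have $G_c=G_{[c]}$ for all $c$. In every other type, and for every $p$, some $G_c$ is not locally closed.*

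**2.3.** The second assertion of 2.1 follows from the first and 1.3(a). Indeed, $G_{[c]}$ is obtained from $G_{\succeq E_c}$ by removing the sets $G_{\succeq E'}$ with $E'$ special and $E'\not\preceq E_c$.

For the first assertion we can assume that $W$ is irreducible. If $E\in\mathrm{Irr}_0(W)$, then $E^\circ$ exists by 1.3(c) and [S82, III], and it lies in the family of $E$ by [L97, 0.2]. In particular $\mathfrak g_c=\{x\in\mathfrak g;e(x)^\circ=E_c\}$, and this set is locally closed.

In the exceptional types there are ten representations in $\mathrm{Irr}_*(W)-\mathrm{Irr}_0(W)$, see [L15]. Of these, $1_3$ in type $G_2$ and $175_{12}$ in type $E_8$ lie in $\mathrm{Irr}_3(W)$. Apart from these two, $\mathrm{Irr}_*(W)=\mathrm{Irr}_2(W)$ in all types. By 1.3(c) we can read off $E^\circ$ from the closure diagrams in [S82, IV.2] and the tables in [S85]. The map $E\mapsto E^\circ$ is as follows, the subscript being $b_E$.

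Type $G_2$: $1_3\mapsto2_1$.

Type $F_4$: $9_6,4_7,4_8\mapsto12_4$; $\ 2_{16}\mapsto4_{13}$.

Type $E_7$: $84_{15}\mapsto378_{14}$.

Type $E_8$: $1050_{10}\mapsto3240_9$; $\ 175_{12}\mapsto2240_{10}$; $\ 840_{14}\mapsto4536_{13}$; $\ 168_{24}\mapsto4200_{21}$; $\ 972_{32}\mapsto3240_{31}$.

In types $G_2$ and $F_4$, $E^\circ$ is in the family of $E$.

**2.4.** We now consider types $B_n,C_n,D_n$, with $S=\bar{\mathbf Q}_l[x_1,\dots,x_n]$. For a sequence $\gamma$ we set $\sigma_i(\gamma)=\gamma_1+\dots+\gamma_i$. We write $\gamma\le\gamma'$ if $\sigma_i(\gamma)\le\sigma_i(\gamma')$ for all $i$.

A *shape* is a sequence $\gamma=(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$, where $(\alpha,\beta)$ is a bipartition of $n$. Let $V_\gamma\subset S$ be the copy of lowest degree of the corresponding representation of $W(B_n)$. It is spanned by Specht polynomials. In each of their monomials exactly $\gamma_i$ variables have exponent $i-1$. By [DMRV],

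(a) $V_\gamma\subset SV_{\gamma'}$ if and only if $\gamma\le\gamma'$.

For $E$ good there is a unique shape $\gamma=\gamma(E)$ with $\underline E\subset V_\gamma$. We have $\underline E=V_\gamma$, unless the type is $D$ and $\alpha=\beta$. In that case $\gamma$ is called degenerate and $\underline E$ is one of two summands of $V_\gamma$. Comparing monomials, we see that $E'\preceq E$ implies $\gamma(E)\le\gamma(E')$.

In types $B,C$ let $\delta_i=1$ for $i$ odd and $\delta_i=0$ for $i$ even. In type $D$ interchange these two values. The description of families by symbols [L84a, Ch. 4] reads as follows.

(b) The shapes of special representations are those with $\gamma_{i+1}\le\gamma_i+\delta_i$ for all $i$. Two good representations of nondegenerate shape are in the same family if and only if they have the same multiset of numbers $\gamma_i-\sigma_{i-1}(\delta)$.

Let $\lambda$ be the Jordan type of a unipotent class, padded with zeros. Call a part *paired* if it is odd (type $C$) or even (types $B,D$). Let $P(\lambda)$ be the set of $i$ such that an odd number of $\lambda_1,\dots,\lambda_i$ are paired. If $i\in P(\lambda)$, then $\lambda_i=\lambda_{i+1}$ and $i\pm1\notin P(\lambda)$.

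Let $\kappa_i=0$ for $i$ even. For $i$ odd let $\kappa_i=-1,0,1$ in types $B,C,D$ respectively. The usual rule for the Springer correspondence [CM93, 10.1] says that the shape $\gamma$ of the class is given by

(c) $\sigma_i(\gamma)=\lfloor(\sigma_i(\lambda)+\kappa_i)/2\rfloor$.

Here $\sigma_i(\lambda)+\kappa_i$ is odd exactly when $i\in P(\lambda)$. Taking second differences we obtain:

(d) $\gamma_{i+1}-\gamma_i=\kappa_{i+1}-\kappa_i+1$ if $i\in P(\lambda)$, and $\gamma_{i+1}-\gamma_i\le\kappa_{i+1}-\kappa_i$ otherwise.

For a class of $GL_k$ we set $\gamma=\lambda$. This again records the exponents in the Specht polynomials.

Let $g=su$. The Lie algebra of $H=Z_G(s)^0$ is a sum of general linear algebras and of two orthogonal or symplectic ones. The space $\underline{e(g)}$ is generated by products of polynomials in disjoint sets of variables, one set for each summand. Hence

(e) $\gamma(e(g))$ is the sum of the shapes of the components of $u$.

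In particular, for $E\in\mathrm{Irr}_*(W)$ we have $\gamma_{i+1}\le\gamma_i+2$ for all $i$ in type $C$, hence also in type $B$. In type $D$ we have $\gamma_{i+1}\le\gamma_i$ for odd $i$.

**2.5.** Let $E\in\mathrm{Irr}_*(W)$ have shape $\gamma$. We construct $E^\circ$; in types $B,C$ the operation on shapes is that of [AHS, Prop. 2.24]. Let
$$I(\gamma)=\{i;\ \gamma_{i+1}>\gamma_i+\delta_i\}.$$
We can assume that $I(\gamma)\ne\emptyset$. Put
$$l_i=\lceil(\gamma_i+\gamma_{i+1}-\delta_i)/2\rceil,\qquad m_{i+1}=\lfloor(\gamma_i+\gamma_{i+1}+\delta_i)/2\rfloor,\qquad m_1=\infty.$$
For each $i\in I(\gamma)$ replace $(\gamma_i,\gamma_{i+1})$ by $(l_i,m_{i+1})$, and call the result $\gamma^\circ$. Since $\gamma_{i+2}\le\gamma_i$, we have:

(a) $I(\gamma)$ contains no two consecutive integers, and $\sigma_i(\gamma^\circ)=\sigma_i(\gamma)$ for $i\notin I(\gamma)$.

We have $l_i\le m_i$, and $\gamma^\circ_i$ is the point of $[l_i,m_i]$ nearest to $\gamma_i$. Hence $\gamma^\circ_{i+2}\le\gamma^\circ_i$. Also $\gamma^\circ_{i+1}\le m_{i+1}\le l_i+\delta_i\le\gamma_i^\circ+\delta_i$. So $\gamma^\circ$ is a special shape, and $\gamma\le\gamma^\circ$.

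In type $D$ the least $i\in I(\gamma)$ is even, and $\gamma^\circ_{i-1}\ge\gamma_{i+1}>\gamma_i^\circ$. So $\gamma^\circ$ is nondegenerate. Let $E^\circ$ be the representation of shape $\gamma^\circ$. By 2.4(a), $E^\circ\preceq E$.

Let $E'\preceq E$ be special, of shape $\gamma'$. Then
$$2\sigma_i(\gamma')\ge\sigma_{i-1}(\gamma')+\sigma_{i+1}(\gamma')-\delta_i\ge\sigma_{i-1}(\gamma)+\sigma_{i+1}(\gamma)-\delta_i.$$
Hence $\gamma^\circ\le\gamma'$ and $V_{\gamma^\circ}\subset SV_{\gamma'}$. If $\gamma'$ is degenerate, then $V_{\gamma^\circ}$ lies in the ideal generated by one of the two summands of $V_{\gamma'}$, since $E^\circ$ is good. Being stable under $W(B_n)$, it lies in both. Thus $E'\preceq E^\circ$ in all cases. Theorem 2.1 is proved.

If $\gamma_{i+1}=\gamma_i+\delta_i+1$, the replacement at $i$ raises $\sigma_i$ by $1$ and interchanges two of the numbers in 2.4(b). So $E^\circ$ is in the family of $E$ unless $\gamma_{i+1}\ge\gamma_i+\delta_i+2$ for some $i$. By the end of 2.4 such an $i$ is even, and $\gamma_{i-1}\ge\gamma_{i+1}\ge\delta_i+2$. This forces $n\ge4$ in types $B,C$ and $n\ge6$ in type $D$. Together with 2.3, this proves the first assertion of 2.2.

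**2.6.** In the remaining types we shall find conjugacy classes $C_1,C_2,C_3$ with
$$C_1\subset\bar C_2,\qquad C_2\subset\bar C_3,\qquad C_1\cup C_3\subset G_c,\qquad C_2\cap G_c=\emptyset.$$
Then $\bar G_c-G_c$ is not closed. Assume first that $p\ne2$. We take $C_k\ni su_k$ with $s$ fixed, and we list the type of $H$ and the Jordan types of $u_1,u_2,u_3$. Let $\lambda^1=[3,2^2,1]$, $\lambda^2=[3^2,1^2]$, $\lambda^3=[4^2]$.

Type $C_n$, $n\ge4$: $\ Sp_{2n-4}\times Sp_4$; $\ ([2n-6,1^2],[2,1^2])$, $([2n-6,2],[2,1^2])$, $([2n-6,2],[2^2])$.

Type $B_n$, $n\ge4$: $\ SO_{2n-7}\times SO_8$; $\ ([2n-7],\lambda^k)$.

Type $D_n$, $n\ge6$: $\ SO_{2n-8}\times SO_8$; $\ ([2n-11,1^3],\lambda^k)$.

In types $B,C$ the shapes are $(n-2,0,2)$, $(n-2,1,1)$, $(n-2,2,0)$. In type $D$ they are $(n-3,0,3)$, $(n-3,1,2)$, $(n-3,2,1)$. By 2.4(b), the first and third are in one family and the second is in another.

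Type $E_7$. Let $c=\{420_{13},336_{14},84_{15}\}$. The stratum $84_{15}$ is rigid [L23, 2.5]. So for $p=0$ it contains some $su$ with $H\ne G$ semisimple and $u$ rigid in $H$. The types $A_7$, $A_5A_2$, $A_3A_3A_1$ give $b=28,18,13$. Hence $H$ has type $D_6A_1$ and $u=([3,2^2,1^5],1)$, this being the only rigid class of $H$ with $b=15$. We take
$$u_1=([3,2^2,1^5],1),\qquad u_2=([3^2,1^6],1),\qquad u_3=([3^2,1^6],\text{regular}).$$
Then $e(su_3)$ is obtained by $j$-induction from the sign representation of the parabolic subgroup $D_4A_1$, so it is $420_{13}$. The representation $e(su_2)$ has $b=14$. It is not in $c$, since $336_{14}\notin\mathrm{Irr}_*(W)$.

Type $E_8$. Let $c=\{1400_8,1050_{10},1575_{10},175_{12},350_{14}\}$. The stratum $1050_{10}$ is not rigid [L23, 2.5]. So $1050_{10}=j_{W_L}^W(E')$, where $L$ is a maximal Levi subgroup, $E'\in\mathrm{Irr}_*(W_L)-\mathrm{Irr}_0(W_L)$ and $b_{E'}=10$. Thus $L$ has type $D_7$. In that type the shapes outside $\mathrm{Irr}_0$ are $(4,0,3)$ and $(3,0,3,0,1)$, with $b=6$ and $b=10$.

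We take $H\subset L$ with semisimple part of type $SO_6\times SO_8$, and $u_k=([1^6],\lambda^k)$. Then $e(su_1)=1050_{10}$. The representation $e(su_2)$ has $b=9$, so it is not in $c$. The representation $e(su_3)$ is $j$-induced from the sign representation of the parabolic subgroup $A_3A_1A_1$. It is special with $b=8$, so it is $1400_8$.

These subgroups $H$ exist for every $p\ne2$, with the same unipotent classes and Springer representations as for $p=0$.

Finally let $p=2$. In each case the three representations found above form a chain for $\preceq$, by 1.3(a) in characteristic $0$. They lie in $\mathrm{Irr}_2(W)$. By 1.3(c), the corresponding unipotent classes are as required. Theorem 2.2 is proved.

## 3. Hermitian polynomial matrices

**3.1.** From now on $p=0$. We shall parametrize certain transversal slices in closures of sheets. The slices are Hermitian analogues of those in [MV].

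Fix $\epsilon=\pm1$. For a matrix $M$ over $\mathbf C[t]$ let $M^*(t)=M(-t)^T$. Call an integer $m$ *paired* if $(-1)^m=-\epsilon$. A sequence $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$ is *admissible* if each paired integer occurs in it an even number of times. We define $P(\lambda)$ as in 2.4.

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For $\lambda$ admissible let $M_\lambda$ be the block diagonal matrix with a block $t^{\lambda_i}J$ in rows $i,i+1$ for each $i\in P(\lambda)$, and a block $t^{\lambda_i}$ in each remaining row $i$. Consider the affine space
$$\mathcal M_\lambda=\{M;\ M^*=\epsilon M,\ \deg(M-M_\lambda)_{ij}<\min(\lambda_i,\lambda_j)\}.$$
The $\mathbf C^*$-action $M_{ij}(t)\mapsto z^{\lambda_i+\lambda_j}M_{ij}(z^{-2}t)$ contracts it to $M_\lambda$.

Let $\nu$ be another admissible sequence of length $r$, and let $\mu$ be a partition with at most $r$ parts. We say that $M$ has *type* $(\nu,\mu)$ if its invariant factors are $t^{\nu_i}q_i(t^2)$, where $q_i$ is monic of degree $\mu_i$, $q_{i+1}$ divides $q_i$, and $q_1$ has distinct nonzero roots. Let $X^0\subset\mathcal M_\lambda$ be the set of matrices of this type. We assume that it is nonempty and denote its closure by $X$. Every irreducible component of $X$ contains $M_\lambda$.

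Put $\Lambda=\nu+2\mu$ and $v_i=\sigma_i(\Lambda)-\sigma_i(\lambda)$. Then $v_0=v_r=0$, and $v_i\ge0$ because $M_\lambda\in X$. Moreover

(a) $v_i$ is odd if and only if $i$ lies in exactly one of $P(\lambda),P(\nu)$.

We say that $i$ is *tight* if $v_i=0$, or if $v_i=1$ and $i\in P(\nu)$.

**Proposition 3.2.** *Assume that*

*(i) $\nu_i-\nu_{i+1}\le1$ for $i<r-1$, and $\nu_{r-1}-\nu_r\le2$;*

*(ii) of any two consecutive indices at least one is tight.*

*Let $Z$ be an irreducible component of $X$. There are a space $Y=\mathbf C^d$, a group $\Gamma$ of diagonal matrices with entries $\pm1$, and a finite $\Gamma$-invariant surjection $Y\to Z$, $y\mapsto M_y$, with the following properties.*

*(a) $Y/\Gamma\to Z$ is birational, hence is the normalization of $Z$.*

*(b) If exactly one $\nu_i$ is zero, then $M_y(0)=\xi(y)\xi(y)^T$ for a morphism $\xi:Y\to\mathbf C^r$ which transforms under $\Gamma$ by a character $\chi$.*

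*(c) If all $v_i\le1$, then $Z=X$ and $Y/\Gamma\to X$ is bijective. In the case (b), any $y$ with $\xi(y)=0$ is then fixed by an element on which $\chi=-1$.*

**3.3.** We begin with two remarks. For $i\notin P(\lambda)$ write $M\in X^0$ as
$$M=\begin{pmatrix}D&\epsilon B^*\\B&A\end{pmatrix},$$
with $D$ of size $i$.

(a) *If $v_i=0$ then $B=0$. If $v_i=1$ then $tA^{-1}B$ is a constant matrix.*

Let $\Delta$ be the monic greatest common divisor of the minors of $M$ of size $r-i$. Then $\det A/\Delta$ is monic of degree $v_i$ and is even or odd, so it equals $t^{v_i}$. By Cramer's rule, $t^{v_i}A^{-1}B$ is polynomial. The degree conditions show that $A^{-1}B$ vanishes at $t=\infty$. This proves (a).

Let $\mathcal L$ be the group of invertible block lower triangular matrices, with the blocks of $M_\lambda$, over the Banach algebra of bounded holomorphic functions on the unit disc.

(b) *Consider a Zariski open condition on matrices which is invariant under $M\mapsto k^*Mk$, $k\in\mathcal L$. Assume that for any $M\in X^0$ it holds for $h^TMh$, with $h\in GL_r(\mathbf C)$ general. Then it holds on a dense subset of $X^0$.*

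The map $(k,M)\mapsto k^*Mk$ from $\mathcal L\times\mathcal M_\lambda$ to the space of $\epsilon$-Hermitian matrices has surjective differential at $(1,M_\lambda)$. Indeed, $\mathcal L$ supplies the terms of degree $\ge\min(\lambda_i,\lambda_j)$ in the entry $ij$, and $\mathcal M_\lambda$ supplies the others. So the map is open near that point.

Let $M\in X^0$ be near $M_\lambda$ and let $h$ be general and near $1$. We get $h^TMh=k^*M_1k$ with $M_1\in\mathcal M_\lambda$ arbitrarily near $M$. The zeros of $\det M$ and $\det M_1$ lie in the disc, so $M_1$ has the same invariant factors as $M$. This proves (b).

**3.4.** We prove 3.2 by induction on $r$, the case $r=0$ being trivial.

In each case below we express a general $M\in Z$ through some free parameters and a simpler matrix $M'\in\mathcal M_{\lambda'}$ of type $(\nu',\mu')$. Conversely, the same formulas give a matrix in $X^0$ for any such $M'$ and general values of the parameters. So $Z$ comes from one component $Z'$ of $X'$.

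The new data satisfy (i), and they inherit the numbers $v_i$ and the tight indices. So $Y',\Gamma'$ and, when relevant, $\xi',\chi'$ are available. Our maps are finite because all new coordinates are obtained from $M$ by taking monic divisors of $\det M$, dividing by monic polynomials, and extracting square roots.

*Case 1: $\Lambda_r>0$.* We have $M=t^{\nu_r}q(t^2)M'$ with $q$ monic of degree $\mu_r$. Here $\epsilon'=(-1)^{\nu_r}\epsilon$, and $\lambda',\nu',\mu'$ are obtained by subtracting $\Lambda_r,\nu_r,\mu_r$ from all entries. Since $\Lambda'_r=0$, the new data fall under the other cases. Take $Y=\{q\}\times Y'$ and $\Gamma=\Gamma'$.

If (b) applies, then $\nu_r=0<\mu_r$. We then replace the coordinate $q(0)$ by a square root $z$ of it, and take $\Gamma=\{\pm1\}\times\Gamma'$ and $\xi=z\xi'$.

In the situation of (c) we have $\lambda'_r\le1$. So no $M'$ is divisible by a nonconstant even polynomial, and $M$ determines $q$ and $M'$. This gives (c).

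From now on $\Lambda_r=0$, so that $v_{r-1}=\lambda_r$.

*Case 2: $\epsilon=1$, $\lambda_r=0$.* We have $M=M'\oplus(1)$. Take $Y=Y'$ and $\Gamma=\Gamma'$. In (b) let $\xi$ be the last basis vector.

*Case 3: $\epsilon=-1$, $\lambda_r=1$.* Now $\nu_{r-1}=\nu_r=0$ and
$$M=\begin{pmatrix}D&b\\-b^T&t\end{pmatrix},\qquad b\in\mathbf C^{r-1}.$$
Put $M'=tD+bb^T$, $\epsilon'=1$, and $\lambda'_i=\lambda_i+1$ for $i<r$. This identifies $\mathcal M_\lambda$ with the set of pairs $(M',b)$ such that $M'\in\mathcal M_{\lambda'}$ and $M'(0)=bb^T$.

By 3.3(b), $b\ne0$ for general $M\in Z$. The matrix $M'/t$ is the Schur complement of the entry $t$. So $M$ and $M'$ have the same elementary divisors away from $0$.

To compare them at $0$ we may take $b$ to be the last basis vector. The lower right $2\times2$ block of $M$ and the lower right entry of $M'$ are then invertible at $0$. Their Schur complements differ by the factor $t$. Hence $\mu'=\mu$ and $\nu'=(\nu_1+1,\dots,\nu_{r-2}+1,0)$.

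Take $Y=Y'$, $\Gamma=\ker\chi'$ and $b=\pm\xi'$, with the sign chosen so that the image is $Z$. This gives (a), and (b) does not apply.

In the situation of (c), $\xi'$ vanishes over $M_{\lambda'}$, so $\chi'\ne1$. Hence both signs give the same image. Injectivity follows from (c) for $M'$, using its last assertion at the points where $b=0$.

**3.5.** In the remaining cases $r\ge2$. We claim that $r-2$ is tight and $r-2\notin P(\lambda)$.

If $\epsilon=-1$ and $\lambda_r=0$, then $\lambda_{r-1}=0$ and $v_{r-2}=0$, so the claim holds. Otherwise either $\lambda_r\ge2$, or $\lambda_r=1$ and $\epsilon=1$; in the latter case $r-1\notin P(\nu)$. So $r-1$ is not tight, and $r-2$ is tight by (ii). If $r-2\in P(\lambda)$, then $v_{r-2}=0$ by 3.1(a). We would then have
$$\Lambda_{r-2}\le\lambda_{r-2}=\lambda_{r-1}<\lambda_{r-1}+\lambda_r=\Lambda_{r-1},$$
which is impossible. The claim follows.

We now use the block decomposition of 3.3 with $i=r-2$. Thus $A\in F:=\mathcal M_{(\lambda_{r-1},\lambda_r)}$, and $\det A$ is a monic even polynomial. When $\epsilon=1$, the constant term of $A\in F$ is an arbitrary symmetric matrix. Hence
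$$\hat F=\{(A,a)\in F\times\mathbf C^2;\ A(0)=aa^T\}$$
is a vector space, whose coordinates are $a$ and the other free coefficients of $A$.

*Case 4: $v_{r-2}=0$.* By 3.3(a), $M=D\oplus A$, and $\det A$ is the product of the last two invariant factors of $M$. So these two are the invariant factors of $A$, and the others are those of $D$. Hence $D=\det(A)M'$. The data $\lambda',\nu',\mu'$ are obtained by subtracting $\Lambda_{r-1},\nu_{r-1},\mu_{r-1}$ from the first $r-2$ entries. As $\det A$ is even, $\nu_{r-1}$ is $0$ or $2$.

If $\nu_{r-1}=0$, take $Y=F\times Y'$ and $\Gamma=\Gamma'$.

If $\nu_{r-1}=2$, then $\epsilon=1$ and $A(0)$ has rank one. Take $Y=\hat F\times Y'$ and $\Gamma=\{\pm1\}\times\Gamma'$, with the first factor acting on $a$. Put $\xi=(0,a)$.

Since $M$ always determines $A$ and $M'$, we get (a), (b), (c).

**3.6.** *Case 5: $v_{r-2}=1$ and $r-2\in P(\nu)$.* Then $\epsilon=1$ and $\nu_{r-2}=\nu_{r-1}=1$, so $M(0)$ has rank one. By 3.3(a) and its proof we have
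$$\det A=t^2f,\qquad f=q_{r-1}(t^2),\qquad B=Ac/t,$$
where $c$ is constant and $A(0)c=0$. Let $R=D-B^*A^{-1}B$.

We show that for general $M\in Z$ we have $A(0)\ne0$ and $\det(A)R\not\equiv0\bmod t^3$. Both conditions are $\mathcal L$-invariant, and the first clearly holds after a general change of basis. The coefficient of $t$ in $M$ is an alternating form. It is nonzero on $\ker M(0)$ because $\nu_{r-1}=1$. So after a general change of basis the lower right $3\times3$ minor of $M$ vanishes at $0$ to order exactly $2$. This minor is an entry of $\det(A)R$. Now apply 3.3(b).

Write
$$A=aa^T+t\beta J+t^2A_2+\dots,\qquad\zeta=Ja.$$
Then $c=\zeta\eta^T$ for some $\eta\in\mathbf C^{r-2}$. Direct calculation gives
$$f(0)=\beta^2+\zeta^TA_2\zeta,\qquad B(0)=-\beta a\eta^T,\qquad R=D+t^{-2}(\zeta^TA\zeta)\,\eta\eta^T.$$
In particular $R$ is polynomial. Since $M(0)$ has rank one, $D(0)=\beta^2\eta\eta^T$. Hence $R(0)=f(0)\eta\eta^T$, and $\eta\ne0$.

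Away from $0$, $M$ is equivalent to $R\oplus A$. As in Case 4 we deduce that $R=fM'$. Here $M'\in\mathcal M_{\lambda'}$, with $\lambda'_i=\lambda_i-\deg f$ and $\mu'_i=\mu_i-\mu_{r-1}$. Thus

(a) $$M'(0)=\eta\eta^T,\qquad B=t^{-1}A\zeta\eta^T,\qquad D=fM'-t^{-2}(\zeta^TA\zeta)\,\eta\eta^T.$$

Conversely, let $(A,a)\in\hat F$, and let $M'\in\mathcal M_{\lambda'}$ and $\eta$ satisfy $M'(0)=\eta\eta^T$. With $f=t^{-2}\det A$, the formulas (a) define a matrix $M\in\mathcal M_\lambda$. It satisfies $M(0)=\xi\xi^T$, where $\xi=(-\beta\eta,a)$.

We compare the exponents of $M$ and $M'$ at $0$ when $a,\eta,f(0)$ are nonzero. We may take $\eta$ to be the last basis vector. The lower right $3\times3$ block of $M$ then has rank one at $0$, and its determinant has order $2$. So its exponents are $1,1,0$. All $3\times3$ minors of $M$ are divisible by $t^2$. By Cramer's rule this block therefore splits off over the local ring at $0$. Its Schur complement in $M$ equals the Schur complement in $R$ of the last diagonal entry, which is a unit. It follows that $\nu'=(\nu_1,\dots,\nu_{r-3},0)$, and this satisfies (i).

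Take $Y=\hat F\times Y'$, $\eta=\xi'$, and $\Gamma=\Gamma'$ acting on $a$ through $\chi'$. The matrix $M$ determines $A$, $M'$ and $a\eta^T$. Where $\eta\ne0$ it thus determines $(a,\eta)$ up to a common sign. This gives 3.2(a) and 3.2(b), with $\chi=\chi'$.

In the situation of 3.2(c), injectivity where $\eta=0$ follows from the last assertion of (c) for $M'$. Moreover $\lambda_{r-1}=\lambda_r=1$, so $\beta=1$. Hence $\xi=0$ implies $a=0$ and $\eta=0$, and that assertion is inherited. Proposition 3.2 is proved.

**3.7.** There is a simpler version without the involution. We take $M_\lambda=\mathrm{diag}(t^{\lambda_i})$ and invariant factors $q_i(t)$ of degree $\Lambda_i$, with $q_1$ squarefree. We call $i$ tight if $v_i=0$. Only Cases 1, 2, 4 occur, and $\Gamma=\{1\}$.

## 4. Classical types

**Theorem 4.1.** *Let $G$ be almost simple of type $A,B,C$ or $D$ over $\mathbf C$, and let $c$ be a family.*

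*(a) Every point of the normalization of $G_{[c]}$ or of $\mathfrak g_c$ has an analytic neighbourhood isomorphic to an open subset of some $\mathbf C^d/\Gamma$, where $\Gamma$ is a group of diagonal matrices with entries $\pm1$.*

*(b) An irreducible component of $\mathfrak g_c$ in which the semisimple elements are dense is a rational homology manifold.*

**4.2.** Let $\mathfrak h$ be a general linear, symplectic or orthogonal Lie algebra. Let $\mathfrak S$ be a sheet of $\mathfrak h$ and let $x\in\bar{\mathfrak S}$ be nilpotent, of Jordan type $\lambda$. Let $\gamma,\gamma'$ be the shapes of $e(x),e(\mathfrak S)$, so that $\gamma\le\gamma'$. We show:

(a) *If there are no two consecutive $i$ with $\sigma_i(\gamma)<\sigma_i(\gamma')$, then the normalization of each branch of $\bar{\mathfrak S}$ at $x$ is as in 4.1(a).*

We treat the symplectic case ($\epsilon=1$) and the orthogonal case ($\epsilon=-1$). The general linear case is the same, using 3.7. Choose $r$ large and such that $\lambda$ is admissible.

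For $M\in\mathcal M_\lambda$, the module $\mathbf C[t]^r/M\mathbf C[t]^r$ has the basis $t^ke_i$, $k<\lambda_i$, where $e_i$ is the standard basis. The coefficient of $t^{-1}$ in the expansion of $v^*M^{-1}v'$ at $\infty$ defines a nondegenerate form on this module. The form is alternating for $\epsilon=1$ and symmetric for $\epsilon=-1$, and multiplication by $t$ is skew-adjoint. Trivializing these forms near $M_\lambda$, we get a holomorphic germ $(\mathcal M_\lambda,M_\lambda)\to(\mathfrak h,x)$.

This germ is a transversal slice to the orbit of $x$. Indeed, a tangent vector $\dot M$ gives a trivial first order deformation of the module only if $\dot M=M_\lambda Q+Q'M_\lambda$ for polynomial matrices $Q,Q'$. By the degree conditions this forces $\dot M=0$. Also
$$\dim\mathcal M_\lambda=\sum_{i<j}\lambda_j+\sum_i\#\{k;\ 0\le k<\lambda_i,\ (-1)^k=\epsilon\},$$
which is the dimension of the centralizer of $x$.

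The general element of $\mathfrak S$ has some type $(\nu,\mu)$, where $\nu$ is the Jordan type of a rigid orbit. Hence $\nu_i-\nu_{i+1}\le1$ for all $i$, see [CM93, 7.3]. The closure of the set of all elements of this type is $\bar{\mathfrak S}$, or the union of two conjugates of $\bar{\mathfrak S}$ under the orthogonal group. Near $x$ this closure is the product of $X$ and a manifold.

By 2.4(c),(e) we have $\sigma_i(\gamma')=\lfloor(\sigma_i(\Lambda)+\kappa_i)/2\rfloor$. Therefore

(b) $$v_i=2(\sigma_i(\gamma')-\sigma_i(\gamma))+1_{P(\nu)}(i)-1_{P(\lambda)}(i).$$

So $i$ is tight whenever $\sigma_i(\gamma')=\sigma_i(\gamma)$, and (a) follows from 3.2(a).

**4.3.** We prove 4.1(a) for $G_{[c]}$; the proof for $\mathfrak g_c$ is the same. The passage to a centralizer is as in [ACE].

Let $g=su\in G_{[c]}$, $\mathfrak h=\mathrm{Lie}\,Z_G(s)$ and $x=\log u$. The map $G\times\mathfrak h\to G$, $(k,y)\mapsto ks\exp(y)k^{-1}$, is a submersion at $(1,x)$. For $y$ near $x$ we have $e(s\exp y)=j_{W_H}^W(e(y))$. So near $x$ the set $\{y;s\exp y\in G_{[c]}\}$ is a union of sheets of $\mathfrak h$. By 2.1 it is closed near $x$, so there it is also the union of the closures of these sheets.

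Hence, up to a smooth factor, each branch of $G_{[c]}$ at $g$ is a branch at $x$ of some $\bar{\mathfrak S}$ with
$$e(g)^\circ=E_c\preceq j_{W_H}^W(e(\mathfrak S)).$$
In types $B,C,D$ let $\gamma,\gamma'$ be the shapes of $e(g)$ and $j_{W_H}^W(e(\mathfrak S))$. Then $\gamma'\le\gamma^\circ$. By 2.5(a), $\sigma_i(\gamma')\le\sigma_i(\gamma)$ for $i\notin I(\gamma)$.

Now decompose $\mathfrak h$, $\mathfrak S$ and $x$ into their classical summands. By 2.4(e), $\sigma_i(\gamma')-\sigma_i(\gamma)$ is the sum of the corresponding differences for the summands, and each of these is $\ge0$. So they all vanish for $i\notin I(\gamma)$. Since $I(\gamma)$ contains no two consecutive integers, 4.2(a) applies to each summand.

In type $A$ every representation is special, and the same argument applies with $I(\gamma)=\emptyset$. This proves 4.1(a).

**4.4.** We prove 4.1(b). In type $A$ the components are sheets, which are smooth. In the other types the component is $\bar{\mathfrak S}\cap\mathfrak g_c$, where $\nu$ is the Jordan type of $0$. The set of points of $\bar{\mathfrak S}$ near which it is not a rational homology manifold is closed and stable under $G\times\mathbf C^*$. By 1.7 it is therefore enough to consider a nilpotent $x\in\bar{\mathfrak S}\cap\mathfrak g_c$.

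We use the notation of 4.2, so that $\gamma\le\gamma'\le\gamma^\circ$. Put $\theta_i=\delta_i-\kappa_{i+1}+\kappa_i$, which is $0$ or $1$. By 2.4(d),
$$I(\gamma)=\{i\in P(\lambda);\ \theta_i=0\},$$
and $\sigma_i(\gamma^\circ)=\sigma_i(\gamma)+1$ for $i\in I(\gamma)$. Since the zero orbit is special, the same formula shows that $\theta_i=1$ for $i\in P(\nu)$. Now 4.2(b) gives $v_i\le1$ for all $i$. By 3.2(c), $X$ is homeomorphic to $Y/\Gamma$. Theorem 4.1 is proved.

**4.5.** For $\epsilon=1$, $\lambda=(2,1,1)$, $\nu=(1,1,0)$, $\mu=(1)$, our construction gives $\mathbf C^3/\{\pm1\}$. This is the singularity found in [L26, 2.4].

Normalization cannot be omitted in 4.1(a). In $SO_5$ consider the closure of the set of conjugates of the elements $\mathrm{diag}(z,z,1,z^{-1},z^{-1})$. For general $z$ the shape is $(1,1)$, which is special. For $z=-1$ it is $(1,0,1)$, which is in the same family. At that point the centralizer has Lie algebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and the closure has two branches, given by the two summands. So (B) fails for $SO_5$.

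There is a similar example in $\mathfrak{so}_{13}$. Take the sheet attached to $\mathfrak{gl}_2\oplus\mathfrak{gl}_1\oplus\mathfrak{gl}_1\oplus\mathfrak{so}_5$ and the orbit $[2^2,1]$. Its shape is $(3,3)$, which is special. Its closure has two branches at an element with semisimple centralizer $\mathfrak{gl}_2\oplus\mathfrak{gl}_2\oplus\mathfrak{so}_5$ and nilpotent part $[2^2,1]$. Such an element has shape $(2,4)$, which is in the same family.

## 5. Exceptional types

**Theorem 5.1.** *Let $\mathfrak g$ be simple. The normalization of $\mathfrak g_c$ is a rational homology manifold if and only if the special orbit attached to $c$ is not one of the following eight:*

*$G_2(a_1)$ in $G_2$; $\ F_4(a_3)$ in $F_4$; $\ D_4(a_1)$ in $E_6$, $E_7$ or $E_8$; $\ E_7(a_5)$ in $E_7$; $\ E_8(a_7)$ or $E_8(b_5)$ in $E_8$.*

Near a unipotent element, the exponential map identifies $\mathfrak g_c$ with both $G_c$ and $G_{[c]}$. So the eight exceptions persist in the group. We do not determine whether an exceptional group has further exceptions away from the unipotent elements.

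**5.2.** By 4.1 we can assume that $\mathfrak g$ is exceptional. We use the following results of [FJLS, 0.2]. The Slodowy slice of a nilpotent special piece at its smallest orbit is isomorphic to $(V_n\oplus V_n^*)^k/S_n$, where $V_n$ is the reflection representation of the symmetric group $S_n$. We have $n\ge3$ in exactly nine cases: the eight in 5.1, for which $k=1$, and $D_4(a_1)+A_1$ in $E_8$.

In the ninth case the piece consists of $D_4(a_1)+A_1$, $A_3+2A_1$ and $2A_2+2A_1$. These orbits are rigid [GE09]. So $\mathfrak g_c$ is the nilpotent special piece itself, and it has quotient singularities.

**5.3.** Assume that $n\le2$. Let $\mathfrak S\subset\mathfrak g_c$ be a sheet, attached to a Levi subgroup $L$ and a rigid orbit $O_L$. Let $O$ be its nilpotent orbit and let $\mathfrak z$ be the centre of $\mathrm{Lie}\,L$. As in 4.4, it is enough to study the normalization of $\bar{\mathfrak S}$ above a nilpotent $x\in\bar O\cap\mathfrak g_c$. The slice of $\bar O$ at $x$ is a point or $\mathbf C^{2k}/\{\pm1\}$.

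Let $P$ be a parabolic subgroup with Levi subgroup $L$ and nilradical $\mathfrak n$. Let $\mathcal X$ be the affinization of the normalization of $G\times_P(\mathfrak z+\bar O_L+\mathfrak n)$. It has a finite surjection to $\bar{\mathfrak S}$. The following facts are in [N10], [Lo22, §4] and [LMM, §7].

(a) $\mathcal X\to\mathfrak z$ is flat. Its zero fibre $\mathcal X_0$ is normal, finite over $\bar O$, and étale over $O$.

(b) Namikawa's Weyl group $W_0\subset N_G(L)/L$ acts on $\mathcal X$ over $\bar{\mathfrak S}$, and $\mathcal X\to\mathfrak z$ is the pull-back of the universal Poisson deformation $\mathcal X/W_0\to\mathfrak z/W_0$ of $\mathcal X_0$.

(c) A codimension two leaf of $\mathcal X_0$ of type $A_1$ gives a reflection $\tau\in W_0$. Its hyperplane is $\ell=0$, where the linear form $\ell$ on $\mathfrak z$ is the period of the symplectic form on the vanishing cycle.

Let $\mathcal X'$ be the germ, at a point above $x$, of the inverse image in $\mathcal X$ of the Slodowy slice. By (a) it is flat over $\mathfrak z$, and its zero fibre is smooth or is $\mathbf C^{2k}/\{\pm1\}$. If the fibre is smooth, or if $k\ge2$, the deformation is trivial by [Sc71]. Then $\mathcal X'$ is a finite quotient of a manifold.

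In the remaining case $\mathcal X'/\tau\to\mathfrak z/\tau$ is a deformation of an $A_1$ singularity. So it has an equation $y_1^2+y_2^2+y_3^2=f$, with $f$ a function on $\mathfrak z/\tau$. The relative symplectic form is a unit times the Poincaré residue, so its period is a unit times $f^{1/2}$. By (c), $f$ is a unit times $\ell^2$, which is a coordinate on $\mathfrak z/\tau$. Hence $\mathcal X'/\tau$ is smooth.

Thus every germ $Z$ of the normalization of $\bar{\mathfrak S}$ above $x$ is the image of a manifold under a finite map $\phi$. Since $Z$ is normal, the trace makes $\mathbf Q_Z$ a direct summand of $\phi_*\mathbf Q$, which is an intersection complex. So $Z$ is a rational homology manifold.

**5.4.** Now let the special orbit $O$ be one of the eight, other than $E_7(a_5)$ and $E_8(b_5)$. Its weighted Dynkin diagram has one label $2$ and all other labels $0$. Let $P$ be the corresponding maximal parabolic subgroup, with $L,\mathfrak z,\mathfrak n$ as in 5.3. Thus $\dim\mathfrak z=1$. Let $\mathfrak S$ be the sheet attached to $(L,0)$. Since $e(\mathfrak S)=E_c$, the set $\bar{\mathfrak S}\cap\mathfrak g_c$ is an irreducible component of $\mathfrak g_c$.

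As in [BM83], consider
$$\pi:\tilde Z=G\times_P(\mathfrak z+\mathfrak n)\to\bar{\mathfrak S}.$$
Over $\bar O$ this is the semismall resolution $T^*(G/P)\to\bar O$. Over the complement it is a Galois covering with group $N=N_G(L)/L$ and total space $G/L\times(\mathfrak z-\{0\})$. Since $\bar O$ has codimension one, $\pi$ is small. So $N$ acts on $R\pi_*\mathbf Q$, and the invariant part is $IC(\bar{\mathfrak S})$.

Let $h\in H^2(\tilde Z)=H^2(G/P)$ be an ample class. The restriction map from $H^*(\tilde Z)=H^*(G/L)$ to the cohomology of $G/L\times(\mathfrak z-\{0\})$ is injective and $N$-equivariant. The group $N$ acts by $\pm1$ on the line $H^2(G/L)$. Hence $h^2$ is $N$-invariant.

Let $x$ lie in the smallest orbit of the special piece. Over the slice $(V_n\oplus V_n^*)/S_n$, the map $T^*(G/P)\to\bar O$ is the Hilbert–Chow resolution [FJLS, 0.2]. So $\pi^{-1}(x)$ is a closed subvariety of $G/P$ of dimension $n-1\ge2$, and $h^2$ is nonzero on it. Therefore
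$$\mathcal H^4_x(IC(\bar{\mathfrak S}))=H^4(\pi^{-1}(x))^N\ne0.$$
If the normalization of $\bar{\mathfrak S}$ were a rational homology manifold above $x$, the stalk at $x$ would be concentrated in degree $0$. So it is not.

**5.5.** Finally let $O$ be $E_7(a_5)$ or $E_8(b_5)$, and let $\mathfrak m$ be a Levi subalgebra of type $E_6$. Then $O$ is induced from the orbit $D_4(a_1)$ of $\mathfrak m$. The smallest orbit in the special piece of $D_4(a_1)$ is $2A_2+A_1$. It induces to $A_5+A_1$ in $E_7$ and to $E_6+A_1$ in $E_8$, see [GE09]. These orbits lie in the special piece of $O$.

Let $\mathfrak S$ and $x$ be as in 5.4 for $[\mathfrak m,\mathfrak m]$, and let $z$ be semisimple with centralizer $\mathfrak m$. Then $z+x\in\mathfrak g_c$. As in 4.3, up to a smooth factor the branches of $\bar{\mathfrak S}$ at $x$ are among the branches of $\mathfrak g_c$ at $z+x$. By 5.4, the normalization of one of them is not a rational homology manifold. Theorem 5.1 is proved.

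## References

[ACE] F. Ambrosio, G. Carnovale and F. Esposito, *Local geometry of Jordan classes in semisimple algebraic groups*, arXiv:1910.00251.

[AHS] P. Achar, A. Henderson and E. Sommers, *Pieces of nilpotent cones for classical groups*, Represent. Theory 15 (2011).

[B81] W. Borho, *Über Schichten halbeinfacher Lie-Algebren*, Invent. Math. 65 (1981).

[BK79] W. Borho and H. Kraft, *Über Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen*, Comment. Math. Helv. 54 (1979).

[BM83] W. Borho and R. MacPherson, *Partial resolutions of nilpotent varieties*, Astérisque 101–102 (1983).

[C20] G. Carnovale, *Lusztig's strata are locally closed*, Arch. Math. 115 (2020).

[CM93] D. Collingwood and W. McGovern, *Nilpotent orbits in semisimple Lie algebras*, Van Nostrand Reinhold, 1993.

[D74] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).

[dJ96] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).

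[DMRV] S. Debus, P. Moustrou, C. Riener and H. Verdure, *The poset of Specht ideals for hyperoctahedral groups*, arXiv:2206.08925.

[FJLS] B. Fu, D. Juteau, P. Levy and E. Sommers, *Local geometry of special pieces of nilpotent orbits*, arXiv:2308.07398.

[GE09] W. de Graaf and A. Elashvili, *Induced nilpotent orbits of the simple Lie algebras of exceptional type*, Georgian Math. J. 16 (2009).

[IH] A. Im Hof, *The sheets of a classical Lie algebra*, thesis, Basel, 2005.

[JLSY] D. Juteau, P. Levy, E. Sommers and S. Yu, *Lusztig's special pieces conjecture*, arXiv:2607.15406.

[K15] S. Kato, *A homological study of Green polynomials*, Ann. Sci. ÉNS 48 (2015).

[KP89] H. Kraft and C. Procesi, *A special decomposition of the nilpotent cone of a classical Lie algebra*, Astérisque 173–174 (1989).

[L84] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).

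[L84a] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. Math. Studies 107, 1984.

[L97] G. Lusztig, *Notes on unipotent classes*, Asian J. Math. 1 (1997).

[L15] G. Lusztig, *On conjugacy classes in a reductive group*, Progr. Math. 312, Birkhäuser, 2015.

[L23] G. Lusztig, *Rigid strata in a reductive group*, arXiv:2304.05562.

[L26] G. Lusztig, *Strata of Weyl groups*, arXiv:2602.21870.

[LMM] I. Losev, L. Mason-Brown and D. Matvieievskyi, *Unipotent ideals and Harish-Chandra bimodules*, arXiv:2108.03453.

[Lo22] I. Losev, *Deformations of symplectic singularities and orbit method for semisimple Lie algebras*, Selecta Math. 28 (2022).

[LS79] G. Lusztig and N. Spaltenstein, *Induced unipotent classes*, J. London Math. Soc. 19 (1979).

[MV] I. Mirković and M. Vybornov, *Quiver varieties and Beilinson–Drinfeld Grassmannians of type A*, arXiv:0712.4160.

[N10] Y. Namikawa, *Poisson deformations of affine symplectic varieties, II*, Kyoto J. Math. 50 (2010).

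[S82] N. Spaltenstein, *Classes unipotentes et sous-groupes de Borel*, Lecture Notes in Math. 946, Springer, 1982.

[S85] N. Spaltenstein, *On the generalized Springer correspondence for exceptional groups*, Adv. Stud. Pure Math. 6 (1985).

[Sc71] M. Schlessinger, *Rigidity of quotient singularities*, Invent. Math. 14 (1971).
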